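# Provably Consistent Extraction of Critical Exponents by Finite-Size Scaling with Classifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks return plausible critical exponents, but it has not been established that the returned number belongs to the physical length scale, or that it is independent of the network. We study a classification task for which both statements can be proved: deciding whether two separated parts of an image come from the same sample. For the quantum Hall plateau transition in a flat Hofstadter band, no classifier beats guessing when the system size $L$ exceeds the localization length, and a single pooling layer does so when $L$ is below it. The two bounds match up to logarithms. For the Ising, 3-state and 4-state Potts models they match up to constants. The resulting estimator of $\nu$ converges almost surely, uses a polylogarithmic number of samples, and can be combined with any trained network. We also show that labelling by a trial threshold can return $\nu=2$ from data with no correlation length.

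## I. Introduction

Classifiers trained on raw data locate phase transitions in many models [1,2]. Li, Luo and Wan [3] extended this to a critical exponent. They labelled the eigenstates of a disordered Hofstadter band by a trial energy and trained a convolutional network on the labels. Finite-size scaling of the minimum of its V-shaped performance curve gave $\nu=2.22\pm0.04$. The same procedure gave $0.985$ for the Ising model and $0.69$ for the 4-state Potts model. Conventional calculations for the plateau transition now give values from about $2.48$ to $2.59$ [4–6], and marginal scaling with $\nu=\infty$ has also been proposed [7].

The identification of the learned scale with the localization length in Ref. [3] is heuristic, and later work has stressed this gap. Théveniaut and Alet noted that no theory describes the finite-size scaling of a network output [8]. Ohtsuki and Mano named the dependence on kernel size and depth as an obstacle to a reliable $\nu$ [9]. The strongest theoretical results relate optimal classifiers to the Fisher information [10]. Issa and Scalettar [11] derive a shift $L^{-1/\nu}$ for the confusion peak of equilibrium models, assuming finite-size scaling and $2/\nu>d$. That condition fails at the plateau transition.

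Other approaches look for a length directly. Maskara et al. vary the range of a network [12]. Real-space mutual information methods compare a patch with its environment across a buffer, using a network that separates joint samples from independent ones [13,14]. Their relation to the correlation length rests on numerics and scaling arguments.

In this paper we take the geometry and the joint-versus-independent task from Refs. [13,14], scale the buffer with $L$, and prove that the performance measures the physical length. The proof covers all three models of Ref. [3] and assumes no scaling hypothesis. Its main ingredient is a single-scale localization criterion for a flat Chern band. To our knowledge this is the first consistency theorem for a learned localization length exponent. The work is analytical and gives no new numerical value of $\nu$.

Section II defines the models, the task and the estimator. Section III states the results and Sec. IV discusses their limits. Appendix A collects Green function estimates, Appendices B and C contain the proofs for electrons and spins, and Appendix D analyzes the trial-threshold scheme.

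## II. Model and Method

We write $\mathbb T_M=(\mathbb Z/M\mathbb Z)^2$, use the sup distance $|x-y|$, and set $\Lambda_n=\{|x|\le n\}$. Positive constants $c,C$ may change from line to line. They do not depend on the system size or the tuning parameter.

**Electrons.** For $M$ a multiple of 3, let $\Pi_M$ project onto the lowest band of the Hofstadter model with flux $1/3$ on $\mathbb T_M$. The model of Ref. [3] is

$$H=\Pi_MV\Pi_M\quad\text{on the range of }\Pi_M,$$

with independent $V_x$ uniform in $[-\frac12,\frac12]$. Let $(E_n,\psi_n)$ be an orthonormal eigensystem. For $E\ge0$ put

$$Q_E(x,y)=\sum_{E_n\ge E}|\psi_n(x)|^2|\psi_n(y)|^2,\qquad \sum_yQ_E(x,y)\le1 .$$

We measure the extent of the states above $E$ by an exponential moment:

$$\xi(E)=\inf\Big\{\ell\ge1:\ \sum_y e^{|x-y|/\ell}\,\mathbb E\,Q_E(x,y)\le2\ \text{ for all }M\text{ and }x\Big\}.\tag{1}$$

This localization length is nonincreasing in $E$ and may be infinite. Its exponent is $\nu=\lim_{E\downarrow0}\ln\xi(E)/\ln(1/E)\in[0,\infty]$, when the limit exists.

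**Spins.** We consider the ferromagnetic $q$-state Potts model on $\mathbb T_L$ with $q=2,3,4$. The temperature lies in a fixed interval $[T_0,T_1]$ with $0<T_0<T_c<T_1$. For $T>T_c$, $\xi(T)$ is the usual exponential decay length of the infinite-volume two-point function along an axis. We set $\xi=\infty$ for $T\le T_c$.

**The splicing test.** Let $L$ be a multiple of 72, and define two regions of $\mathbb T_L$:

$$A=\Lambda_{L/24},\qquad B=\{|x|\ge L/12\}.$$

A *genuine* pair consists of the data on $A$ and on $B$ from one sample. A *spliced* pair takes them from two independent samples at the same parameter. A classifier sees one of the two, each with probability $\frac12$, and must say which. Its performance $P$ is the probability of a correct answer. The best possible value is $\frac12(1+d_{\rm TV})$, where $d_{\rm TV}$ is the total variation distance between the two laws.

For spins, the data are the spins. For electrons, they are the local density of states above $E$, recorded with finite resolution. Put

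$$\delta=L^{-5},\qquad \varepsilon=e^{-(\ln L)^2},\qquad b=(\ln L)^4 .$$

Let $h_k$ be the triangular function of height 1 on $[E+(k-1)\delta,\,E+(k+1)\delta]$, for $k=1,\dots,L^5$. Channel $k$ of pixel $x$ is

$$X(x,k)=\varepsilon\Big\lfloor \varepsilon^{-1}\sum_nh_k(E_n)|\psi_n(x)|^2+U_{x,k}\Big\rfloor ,\tag{2}$$

where the $U_{x,k}$ are independent and uniform in $[0,1)$. This is random rounding to $O(\ln^2L)$ bits. At most $2L^2/3$ channels are nonzero.

**Pooling classifiers.** The following classifiers sum over each region and multiply the results.

- For electrons, answer "genuine" when $\sum_k\big[\sum_{x\in A}X(x,k)\big]\big[\sum_{y\in B}X(y,k)\big]>0$.
- For spins, let $D_A$ be the number of spins of colour 1 in $A$ minus the number of colour 2, and define $D_B$ likewise. Answer "genuine" with probability $\frac12[1+\tanh(D_A/s)\tanh(D_B/s)]$. There is one such classifier for each power of two $s\in[1,2L^2]$.

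**The scan.** Fix a level $a$ with $1/\ln L\le a\le a_0$, where $a_0$ is the smallest of the constants so named in Theorems 1 and 2. The choice $a=1/\ln L$ works for large $L$ without knowledge of $a_0$.

At a given parameter, form a list containing the pooling classifiers and up to $L$ other classifiers. The latter may have any architecture and be trained in any way on separate data. Test the list on $Ca^{-2}\ln L$ fresh pairs. Call the parameter *correlated* if the best test score exceeds $\frac12+\frac a2$.

Bisect $[0,\frac12]$, or $[T_0,T_1]$, keeping the left end correlated and the right end uncorrelated. The initial ends have this status by convention. Stop at an interval $[E^-,E^+]$, or $[T^-,T^+]$, of length at most $L^{-2}$, and output

$$E_L=E^++b/L,\qquad T_L=T^+ .$$

The scan uses $O(a^{-2}\ln^2L)$ test samples. It does not require a monotone performance curve.

## III. Results

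The first theorem bounds the performance on both sides of the localization length.

**Theorem 1 (plateau transition).** There are $a_0>0$ and $L_0$ such that, for all $L\ge L_0$ and $E\in[0,\frac12]$:

(a) If $\xi(E)\le L/b$, every classifier has $P\le\frac12+\frac1L$.

(b) If $\xi(E+b/L)>Lb$, the pooling classifier has $P\ge\frac12+a_0$.

Part (a) holds because a localized state seen in $A$ is insensitive to the disorder near $B$. Part (b) is harder. It says that if one simple classifier fails at one size, then the states are localized on tori of every size, with $\xi$ at most $Lb$. Appendix B proves both parts.

For spins, Appendix C gives bounds without logarithms.

**Theorem 2 (Ising and Potts models).** For $q=2,3,4$ there are $a_0,c,C>0$ such that, for all large $L$ and all $T\in[T_0,T_1]$:

(a) Every classifier has $P\le\frac12+Ce^{-cL/\xi(T)}$.

(b) If $L\le c\,\xi(T)$, some pooling classifier has $P\ge\frac12+a_0$.

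A trained network that performs at least as well as pooling lies between the bounds (a) and (b). Depth and kernel size can then shift its crossover scale only by logarithmic or constant factors, which leave the exponent unchanged.

**Theorem 3 (consistency).** Whatever classifiers are added to the list, the following hold almost surely as $L\to\infty$.

(a) For electrons, put $\nu_L=\ln L/\ln(1/E_L)$. If $\nu\in[1,\infty]$ exists, then $\nu_L\to\nu$. Conversely, if $\nu_L$ converges to a limit in $(1,\infty)$, then $\nu$ exists and equals that limit.

(b) For spins, if $\xi(T)=(T-T_c)^{-\nu+o(1)}$ with $\frac12<\nu<\infty$, then

$$T_L-T_c=L^{-1/\nu+o(1)},\qquad T_L-T_{L^2}=L^{-1/\nu+o(1)} .$$

The range $\nu\ge1$ in (a) is the one allowed by the Harris–Chayes bound [15], and it contains all the values in Refs. [3–7]. The hypothesis of (b) is known to hold, with $\nu=1$ for $q=2$ [16], $\nu=5/6$ for $q=3$ [17], and $\nu=2/3$ for $q=4$ [18]. For these models the estimator therefore converges to the exact exponent. The second formula in (b) does not use $T_c$.

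*Proof.* By Hoeffding's inequality and a union bound, all test scores in a scan are within $a/4$ of the true performances, except with probability $L^{-2}$. By the Borel–Cantelli lemma this holds almost surely for all large $L$. At a correlated parameter some classifier then has $P>\frac12+\frac a4$. At an uncorrelated one, every pooling classifier has $P<\frac12+a_0$. Theorem 1 gives

$$\xi(E_L)\le Lb,\qquad \xi(E^-)>L/b\ \text{ or }\ E^-=0,\qquad 0\le E_L-E^-\le 2b/L .\tag{3}$$

If $1\le\nu<\infty$, the first inequality gives $E_L\ge L^{-1/\nu+o(1)}$. The other two give $E_L\le L^{-1/\nu+o(1)}+2b/L$. Hence $\nu_L\to\nu$. If $\nu=\infty$, the first inequality alone gives $E_L\ge L^{-o(1)}$.

Conversely, suppose $E_L=L^{-1/\nu'+o(1)}$ with $1<\nu'<\infty$. Then $E^-$ has the same behaviour. For small $E$, use (3) at sizes $L\approx E^{-\nu'(1\pm\gamma)}$. Monotonicity of $\xi$ gives

$$E^{-\nu'(1-\gamma)+o(1)}\le\xi(E)\le E^{-\nu'(1+\gamma)+o(1)}$$

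for every $\gamma\in(0,1)$, so $\nu=\nu'$.

For spins, Theorem 2 gives $\xi(T^+)\le CL$ and $\xi(T^-)\ge cL/\ln(1/a)$. Since $T^+-T^-\le L^{-2}$ and $\nu>\frac12$, the first formula follows. The second follows by subtraction. ∎

The trial-threshold scheme has no comparable general guarantee. In the flat band, $V\to-V$ reverses every energy and preserves every eigenstate, so the law of an eigenstate is even in $E$. An even dependence on $E$ is enough to produce a V-shaped curve.

**Proposition 4.** Let $E$ be uniform in $[0,1]$. Let the data be $L^2\ge16$ independent Gaussian pixels with mean $E^2$ and variance 1, labelled by whether $E<E_m$. Every minimum of the optimal performance $P(E_m)$ satisfies

$$0.13\,L^{-1/2}\le E_m^{\min}\le8L^{-1/2},\qquad 0.13\,L^{-1/2}\le1-P(E_m^{\min})\le L^{-1/2}.$$

The proof is in Appendix D. These data have no correlation length. They nevertheless show a power law with apparent exponent $\nu=2$, and minima that extrapolate to $P=1$, as the minima in Ref. [3] do. On the same data the splicing test gives exactly $P=\frac12$.

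## IV. Conclusion and Discussion

The performance in the splicing test determines the localization length of the flat Hofstadter band up to logarithms, apart from a shift $b/L$ of the energy. For the planar Potts models it determines the correlation length up to constants. The exponent obtained by finite-size scaling is therefore a property of the physical system, independent of the network. In particular, $\nu_L$ would diverge under marginal scaling and stay bounded under a power law.

The results have four limits.

1. We do not prove that the quantum Hall exponent exists, or compute it.
2. The length (1) controls the averaged profile at all distances. One-parameter scaling predicts that it has the same exponent as the decay length of the far tails and the transfer-matrix length. We do not prove this.
3. The theorems are asymptotic. Our $a_0$ is very small, $L_0$ is very large, and $\nu_L$ converges only at a logarithmic rate. We claim no accuracy at the sizes used in Ref. [3].
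4. Our electronic input is the energy-resolved density of a whole sample, which is richer than the single eigenstates of Ref. [3]. Proposition 4 shows that the earlier scheme can fail, but not that the value $2.22$ arose in this way.

## Appendix A: Green function estimates for the flat band

The lowest band is isolated. In the Landau gauge its infinite-volume projector is invariant under $3\mathbb Z^2$ and has an exponentially decaying kernel. The kernel of $\Pi_M$ is the sum of that kernel over periodic images. Hence, for some $\mu>0$,

$$|\Pi_M(x,y)|\le Ce^{-\mu|x-y|},\qquad |\Pi_N(x,y)-\Pi_M(x,y)|\le Ce^{-\mu M/2}.\tag{A1}$$

The second bound holds for $N\ge M$ and $x,y\in\mathbb Z^2$ with $|x-y|\le M/2$.

For $E'\in[0,\frac12]$ let $W=V-E'$ and $G=\Pi(H-E')^{-1}\Pi$. Then

$$|W|\le1,\qquad G=\Pi G\Pi,\qquad GW\Pi=\Pi WG=\Pi .$$

We use two standard results.

*Spectral averaging* [19]. The operator $H$ depends on $V_x$ through a rank-one term along $\Pi\delta_x$. For every function $F\ge0$ that does not depend on $V_x$,

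$$\mathbb E_{V_x}\sum_n|\psi_n(x)|^2F(E_n)\le\int F(\lambda)\,d\lambda .\tag{A2}$$

Summing over $x$, an interval $I$ contains at most $M^2|I|$ eigenvalues on average. So $G$ exists almost surely, and $\mathbb P(\|G\|>t)\le2M^2/t$.

*Fractional moments* [20]. For $0<s<1$ and any fixed Hermitian matrix $K$, the average of $|(K+V)^{-1}(x,y)|^s$ over $V_x$ and $V_y$ is at most $C_s$. Since $G=\lim_{t\to\infty}[W+t(1-\Pi)]^{-1}$, Fatou's lemma gives

$$\mathbb E_{V_x,V_y}|G(x,y)|^s\le C_s .\tag{A3}$$

The next two lemmas replace the usual geometric resolvent identity, which needs hopping of finite range.

**Lemma A1.** Let $(\Pi,W,G)$ and $(\tilde\Pi,\tilde W,\tilde G)$ belong to two tori. Let $\chi$ be a linear map from functions on the first to functions on the second, with $\tilde W\chi=\chi W$. Put $\Gamma=\tilde\Pi\chi-\chi\Pi$. Then

$$\chi G=\tilde G\chi\Pi+\big[\tilde G(\Gamma W+\tilde W\Gamma)-\Gamma\big]G .\tag{A4}$$

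*Proof.* We compute $\tilde G\tilde W\chi G=\tilde G\chi WG$ in two ways:

$$\tilde G\tilde W\chi\Pi G=\tilde G\tilde W(\tilde\Pi\chi-\Gamma)G=\chi G+\Gamma G-\tilde G\tilde W\Gamma G,$$

$$\tilde G\tilde\Pi\chi WG=\tilde G(\chi\Pi+\Gamma)WG=\tilde G\chi\Pi+\tilde G\Gamma WG .$$

Equating the two gives (A4). ∎

Let $m$ be a multiple of 72, and let $N\ge m$ and $z\in\mathbb T_N$. Lift the box $\Lambda=z+[-m/2,m/2)^2$ to $\mathbb Z^2$ and reduce it modulo $m$. This gives a copy of $\mathbb T_m$ carrying the potential of $\Lambda$. Call its Green function $\tilde G$. For $|x-z|\le m/24$ define

$$Z_x=\sum_{|u-x|\ge m/8}|\tilde G(x,u)|+e^{-\mu m/24}\Big(1+\sum_u|\tilde G(x,u)|\Big),$$

and put $\kappa(r)=\min\{1,e^{-\mu(r-m/3)/2}\}$. The variable $Z_x$ depends only on the potential in $\Lambda$.

**Lemma A2.** If $|x-y|\ge m/2$, the Green function on $\mathbb T_N$ satisfies

$$|G(x,y)|\le CZ_x\Big[\kappa(|x-y|)+\sum_v\kappa(|x-v|)\,|G(v,y)|\Big].\tag{A5}$$

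*Proof.* Apply (A4) with $\chi$ the restriction to the box $J$ of radius $m/4$ around $z$. Then

$$\Gamma(u,v)=\Pi_m(u,v)1_J(v)-1_J(u)\Pi_N(u,v).$$

If $|x-v|>m/3$, then $v\notin J$, and every $u\in J$ has $|u-v|\ge|x-v|-m/3$. So $|\Gamma(u,v)|\le C\kappa(|x-v|)^2$ for all $u$ and $v$.

If $|u-x|<m/8$, then $u$ is at distance at least $m/12$ from the complement of $J$. By (A1), $|\Gamma(u,v)|\le Ce^{-\mu m/12}$, whether or not $v\in J$. Taking the geometric mean of the two bounds gives $|\Gamma(u,v)|\le Ce^{-\mu m/24}\kappa(|x-v|)$ for these $u$.

The $(x,v)$ entry of the bracket in (A4) is therefore at most $CZ_x\kappa(|x-v|)$. For the first term of (A4), use $|\Pi_N(u,y)|\le C\kappa(|x-y|)^2$ for $u\in J$, together with $\kappa(|x-y|)\le e^{-\mu m/12}$. ∎

## Appendix B: Proof for the plateau transition

Throughout, $L$ is large. Every fixed power of $L$ is $\varepsilon^{-o(1)}$, and $e^{-c(\ln L)^3}$ is smaller than every fixed power of $\varepsilon$.

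### 1. No classifier succeeds above the localization length

We prove Theorem 1(a). Let $V$ and $V'$ be independent potentials. Let $V''$ equal $V$ on $\Lambda_{L/16}$ and $V'$ elsewhere. The data of $V''$ on $A$ and $B$ form a genuine pair. The data of $V$ on $A$ and of $V'$ on $B$ form a spliced pair. We use the same rounding variables in both pairs and show that they coincide with high probability.

For $x\in A$, let $\Delta$ be the difference between the unrounded entries $(x,k)$ for $V$ and for $V''$. Inserting both eigenbases gives

$$\Delta=\sum_{n,j}\psi_n(x)\,[h_k(E_n)-h_k(E''_j)]\,\langle\psi_n,\psi''_j\rangle\,\overline{\psi''_j(x)} .$$

We also have $(E_n-E''_j)\langle\psi_n,\psi''_j\rangle=\langle\psi_n,(V-V'')\psi''_j\rangle$. The function $h_k$ has Lipschitz constant $1/\delta$ and vanishes below $E$, so only terms with $\max(E_n,E_j'')\ge E$ contribute. The Cauchy–Schwarz inequality gives

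$$|\Delta|\le\frac L\delta\sum_{|y|>L/16}\big[Q_E(x,y)^{1/2}+Q''_E(x,y)^{1/2}\big].$$

Here $|x-y|\ge L/48$. Applying (1) with $\ell=2L/b$ gives $\mathbb E\,Q_E(x,y)\le2e^{-b/96}$. Hence $\mathbb E|\Delta|\le3L^8e^{-b/192}$. The same bound holds for $x\in B$, comparing $V'$ with $V''$.

Two rounded entries differ with probability at most $|\Delta|/\varepsilon$, and there are at most $L^7$ entries. Thus $d_{\rm TV}\le3L^{15}e^{-b/192}/\varepsilon\le1/L$. ∎

### 2. Failure of pooling implies localization

We prove Theorem 1(b). Let $p_0=(8e)^{-529}$ and $a_0=p_0/576$. Assume that the pooling classifier has $P<\frac12+a_0$. We show that $\xi(E_1)\le Lb$, where $E_1=E+b/L$. This is trivial if $E_1\ge\frac12$, so fix $E'\in[E_1,\frac12]$. All estimates are uniform in $E'$.

The strategy follows known finite-volume criteria. We first improve a constant probability to a small one, as in multiscale analysis [21]. We then iterate fractional moments, as in Ref. [22].

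**Step 1: the Green function at size $L$.** On a spliced pair, the classifier answers "genuine" only if the two samples have eigenvalues within $2\delta$ of each other. By (A2) this has probability at most $4L^4\delta=4/L$. On a genuine pair it therefore answers "genuine" with probability at most $2a_0+4/L$.

Call a potential *confined* if no state with $E_n\ge E+\delta$ has $|\psi_n|^2\ge2\varepsilon$ at two sites at distance at least $L/8$. Suppose such a state exists. Some $h_k(E_n)$ is at least $\frac12$, so channel $k$ is nonzero at both sites. One of the 144 translates of $(A,B)$ by $(L/12)\mathbb Z^2$ has the first site in $A$ and the second in $B$. By translation invariance, confinement fails with probability at most $144(2a_0+4/L)$.

Call a potential *good* if it is confined and $\|G\|\le\varepsilon^{-1/8}$. It fails to be good with probability at most $p_0$. We claim that a good potential satisfies

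$$|G(x,y)|\le\varepsilon^{1/4}\qquad\text{for }|x-y|\ge L/8 .\tag{B1}$$

Put $\eta=b/(4L)$ and $n=\lceil(\ln L)^3\rceil$, and insert into the spectral sum for $G$ the identity

$$\frac1{\lambda-E'}=\sum_{k=0}^{n-1}\frac{(-i\eta)^k}{(\lambda-E'-i\eta)^{k+1}}+\frac{(-i\eta)^n}{(\lambda-E')(\lambda-E'-i\eta)^n}.$$

Consider the last term first. Eigenvalues below $E+\delta$ are at least $2\eta$ away from $E'$, so together they contribute at most $2^{-n}/\eta$. By confinement, the other eigenvalues contribute at most $L^2\sqrt{2\varepsilon}\,\varepsilon^{-1/8}$.

For the remaining terms we use the Combes–Thomas argument [23]. Extend $H$ by zero off the band, and let $\rho(u)=|u-y|$. For small $\alpha\ge0$, (A1) and the Schur test give

$$\|e^{\alpha\rho}He^{-\alpha\rho}-H\|\le C\alpha,\qquad \|e^{\alpha\rho}\Pi e^{-\alpha\rho}\|\le C .$$

Taking $\alpha=c\eta$ gives $\|e^{\alpha\rho}(H-E'-i\eta)^{-1}e^{-\alpha\rho}\|\le2/\eta$. The sum over $k$ therefore contributes at most $C2^n\eta^{-1}e^{-c\eta L/8}$. Since $\eta L=b/4\gg n$, the three contributions add up to less than $\varepsilon^{1/4}$. This proves (B1).

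**Step 2: improving the probability.** Let $M=L\lceil(\ln L)^2\rceil$. Tile $\mathbb T_M$ by square cells of side $L/12$. Call a cell good if the copy of $\mathbb T_L$ built around its centre is good, and bad otherwise. Cells whose centres are at least $L$ apart are independent. For a site $v$ in a good cell, (B1) gives $Z_v\le\varepsilon^{1/5}$. Lemma A2 with $m=L$ then gives, on $\mathbb T_M$,

$$|G(v,y)|\le CM^2\varepsilon^{1/5}(1+\|G\|)\qquad\text{for }|v-y|\ge L/2 .\tag{B2}$$

Fix $x,y$ with $|x-y|\ge M/8$. Let $S$ be the union of the cell of $x$ and all bad cells joined to it through bad cells, allowing diagonal steps.

If $S$ reaches distance $M/16$ from $x$, a self-avoiding path of $j=\lfloor M/2L\rfloor$ bad cells starts next to the cell of $x$. There are at most $8^j$ such paths, and each contains at least $j/23^2$ independent cells. This event therefore has probability at most $(8p_0^{1/529})^j=e^{-j}\le\varepsilon^{1/3}$.

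Suppose it does not occur, and put $d(v)=\operatorname{dist}(v,S)$. Every site with $0<d(v)\le L/12$ lies in a good cell and is at least $L/2$ from $y$.

Apply (A4) with both tori equal to $\mathbb T_M$ and with $\chi$ the indicator of $\{d\le L/24\}$. The entry $\Gamma(u,v)$ vanishes unless exactly one of $u,v$ lies in this set. It is thus at most $Ce^{-\mu L/24}$ unless $0<d(v)\le L/12$, and for those $v$ we use (B2). The first term of (A4) is at most $CM^2\|G\|e^{-\mu L/2}$. Altogether,

$$|G(x,y)|\le CM^6(1+\|G\|)^2\varepsilon^{1/5}.$$

The right side is below $\varepsilon^{1/20}$ when $\|G\|\le\varepsilon^{-1/20}$. Hence $\mathbb P(|G(x,y)|>\varepsilon^{1/20})\le3M^2\varepsilon^{1/20}$. Hölder's inequality and (A3) with $s=\frac34$ give

$$\mathbb E|G(x,y)|^{1/2}\le\varepsilon^{1/100}\qquad\text{on }\mathbb T_M,\ \text{ for }|x-y|\ge M/8 .\tag{B3}$$

**Step 3: exponential decay on every larger torus.** Let $N\ge M$, fix $y\in\mathbb T_N$, and put $f(v)=\mathbb E|G(v,y)|^{1/4}$. We use Lemma A2 with $m=M$ and $z=x$. By (B3) and (A3), $\mathbb EZ_x^{1/2}\le\varepsilon^{1/200}$.

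To separate $Z_x$ from $G(v,y)$, replace the potential on $\Lambda\cup\{v\}$ by an independent copy. Call the new potential $V'$ and its Green function $G'$. Then $G'$ has the law of $G$, and $G=G'+G(V'-V)G'$. So

$$|G(v,y)|^{1/4}\le|G'(v,y)|^{1/4}+\sum_{w\in\Lambda\cup\{v\}}|G(v,w)|^{1/4}|G'(w,y)|^{1/4}.$$

Multiply by $Z_x^{1/4}$ and average first over the original potential on $\Lambda\cup\{v\}$, which leaves $G'$ fixed. The Cauchy–Schwarz inequality and (A3) with $s=\frac12$ give

$$\mathbb E\big[Z_x^{1/4}|G(v,y)|^{1/4}\big]\le C\varepsilon^{1/400}\Big[f(v)+\sum_{w\in\Lambda}f(w)\Big].$$

Let $F=\max_ve^{|v-y|/M}f(v)$, which is finite by (A3). For $|x-y|<M/2$, (A3) gives $e^{|x-y|/M}f(x)\le C$. For $|x-y|\ge M/2$, take the power $\frac14$ of (A5) and use $\sum_v\kappa(|x-v|)^{1/4}e^{|x-v|/M}\le CM^2$. This gives

$$e^{|x-y|/M}f(x)\le C\varepsilon^{1/400}(1+M^4F)\le1+F/2 .$$

Hence $F\le C$, that is,

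$$\mathbb E|G(x,y)|^{1/4}\le Ce^{-|x-y|/M}\qquad\text{for all }N\ge M .\tag{B4}$$

**Step 4: back to eigenstates.** We use a rank-one argument in the manner of Ref. [24]. Resample $V_x$, and mark the new quantities by a circle. The eigenvalue equation reads $(H^\circ-E_n)\psi_n=(V_x^\circ-V_x)\psi_n(x)\,\Pi\delta_x$. It gives

$$|\psi_n(y)|^2\le|\psi_n(y)|^{1/4}\le|G^\circ(y,x;E_n)|^{1/4},$$

where the right side is read as $\infty$ at the finitely many eigenvalues of $H^\circ$. By (A2) and (B4),

$$\mathbb E\,Q_{E_1}(x,y)\le\int_{E_1}^{1/2}\mathbb E|G(y,x;E')|^{1/4}\,dE'\le Ce^{-|x-y|/M}.$$

Take $\ell=Lb$ in (1). Sites with $|x-y|\le\ell/2$ contribute at most $e^{1/2}$, and on tori smaller than $M$ there are no others. The remaining sites contribute at most $C\ell^2e^{-\ell/(4M)}$, which tends to zero. The total is below 2, so $\xi(E_1)\le Lb$. ∎

## Appendix C: Proof for the spin models

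We use the random-cluster representation with $p=1-e^{-1/T}$, in which clusters receive independent uniform colours. The FKG inequality, the domain Markov property and monotonicity in boundary conditions are used freely [25].

Write $\phi$ for the infinite-volume measure, and $\phi^0_n$ and $\phi^1_n$ for the free and wired measures on $\Lambda_n$. Put $\pi(n)=\phi(0\leftrightarrow\partial\Lambda_n)$. For $p<p_c$ we have $\pi(n)=e^{-n/\xi+o(n)}$.

Duminil-Copin and Manolescu [26, Theorems 1.3, 1.4 and 2.1] define a characteristic length $\ell_p$, infinite at $p_c$, with the following properties for $q\le4$.

- **(F1)** For $p<p_c$, $\ell_p$ and $\xi$ agree up to constant factors.
- **(F2)** For $n\le\ell_p$, a rectangle of fixed aspect ratio at scale $n$ is crossed with probability in $[c,1-c]$. This holds for any boundary condition at a distance proportional to $n$.
- **(F3)** For $n\le\ell_p$, $\pi(n)$ agrees with its value at $p_c$ up to constant factors.

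By monotonicity in $p$, the lower bounds in (F2) hold at all scales for open crossings when $p\ge p_c$, and for dual crossings when $p\le p_c$. We need two standard consequences.

First, every increasing event $F$ determined in $\Lambda_n$ satisfies

$$\phi^1_{2n}(F)\le C\phi^0_{2n}(F).\tag{C1}$$

For $p\ge p_c$, an open circuit surrounds $\Lambda_n$ with $\phi_{2n}^0$-probability at least $c$. Inside the outermost one, the measure dominates $\phi^1_{2n}$. For $p\le p_c$, a dual circuit surrounds $\Lambda_n$ with $\phi^1_{2n}$-probability at least $c$, even given $F$. Inside the outermost one, the measure is dominated by $\phi^0_{2n}$. Either statement gives (C1). It follows that on the torus, given any configuration outside an embedded $\Lambda_{2n}$, the probability of $F$ is comparable to $\phi(F)$.

Second, if $p\ge p_c$ or $L\le\ell_p$, then

$$\pi(n)\le C(L/n)^{1/2}\pi(L)\qquad\text{for }1\le n\le L .\tag{C2}$$

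To see this, work first at $p_c$. With probability at least $c$, the box $\Lambda_{4L}$ has an open horizontal crossing above a dual one, both in its middle half. The lowest open crossing then meets the vertical axis at a point with an open arm and a dual arm, each of length about $2L$ or more.

A union bound over $O(L/n)$ boxes shows that two such arms leave a given box of radius $n$ with probability at least $cn/L$. By FKG and self-duality, $\phi(\Lambda_n\leftrightarrow\partial\Lambda_L)\ge c(n/L)^{1/2}$. This bound persists for $p\ge p_c$, and gluing with a circuit at scale $n$ gives (C2). For $p<p_c$, use (F3).

### 1. No classifier succeeds above the correlation length

We prove Theorem 2(a), which is trivial for $T\le T_c$. Let $r=L/24$. The spins in $B$ affect those in $A$ only through a boundary condition on $\partial\Lambda_{2r}$. The corresponding edge measure is $\phi^1_{2r}$ conditioned on a decreasing event, namely that differently coloured boundary sites are not joined.

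Following Ref. [27], couple this measure below $\phi^1_{2r}$, revealing one edge at a time along the boundary cluster of the larger configuration. When the exploration stops, both conditional measures on the remaining graph are free. We can then use the same edges and colours there.

So every boundary condition gives a law on $A$ within total variation distance $u=\phi^1_{2r}(\Lambda_r\leftrightarrow\partial\Lambda_{2r})$ of the law for a monochromatic boundary. Hence $d_{\rm TV}\le2u$.

Cover $\partial\Lambda_{\lfloor 3r/2\rfloor}$ by a bounded number of boxes of radius $m=\lfloor r/8\rfloor$. By (C1), $u\le C\phi(\Lambda_m\leftrightarrow\partial\Lambda_{2m})$.

Now let $\ell=\ell_p$ and $|z|\ge4\ell$, and put $w=\phi(\Lambda_\ell\leftrightarrow z+\Lambda_\ell)$. Join $k$ translates of this event by open circuits at scale $\ell$. FKG and (F2) give

$$(cw)^k\le\phi(\Lambda_\ell\leftrightarrow kz+\Lambda_\ell)\le e^{-k|z|/\xi+o(k)} .$$

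Letting $k\to\infty$ gives $w\le Ce^{-|z|/\xi}$. For $m\ge4\ell$, cover $\partial\Lambda_m$ and $\partial\Lambda_{2m}$ by boxes of radius $\ell$. With (F1) this gives

$$u\le C(m/\ell)^2e^{-m/\xi}\le Ce^{-cL/\xi}.$$

For $m<4\ell$ the last bound is trivial. ∎

### 2. Pooling succeeds below the correlation length

We prove Theorem 2(b). By (F1) we may assume $p\ge p_c$ or $L\le\ell_p$. Put $s_0=L^2\pi(L)$. By (C2), $1\le s_0\le L^2$ for large $L$, so we can choose a power of two $s\in[s_0,2s_0]$.

For two sites at distance $d$, (C1) and (C2) bound the probability that both have arms of length $\lfloor d/5\rfloor$ by $C\pi(L)^2L/(d+1)$. The sum of this bound over all pairs is at most $Cs_0^2$.

Let $Y$ count the sites of $A$ connected to $\partial\Lambda_{2r}$, and let $\mathcal K$ range over the clusters of the torus. The pair bound gives the second and third of the following estimates, and (C1) gives the first:

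$$\mathbb EY\ge cs_0,\qquad\mathbb EY^2\le Cs_0^2,\qquad\mathbb E\sum_{\mathcal K}|\mathcal K|^2\le Cs_0^2 .$$

By the Paley–Zygmund inequality, $Y\ge cs_0$ with probability at least $c$. The same holds for the translate $A'=A+(8r,0)$, which lies in $B$.

Require in addition an open circuit in $\Lambda_{2r}\setminus\Lambda_r$, one in its translate around $A'$, and an open horizontal crossing of $[0,8r]\times[-r,r]$. All five events are increasing. By FKG and (F2), they occur together with probability at least some $c_1>0$. A single cluster $\mathcal K_*$ then has at least $cs_0$ sites in each of $A$ and $B$. By Markov's inequality, with probability at least $c_1/2$ we also have $\sum_{\mathcal K}|\mathcal K|^2\le Cs_0^2$.

Now fix the edges. Let $\zeta_{\mathcal K}$ be $1$ for colour 1, $-1$ for colour 2, and $0$ otherwise. These variables are independent and symmetric. The functions $f=\tanh(D_A/s)$ and $g=\tanh(D_B/s)$ are odd and increasing in them. The Harris inequality therefore gives $\mathbb E[fg]\ge0$ for every edge configuration.

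On the event constructed above, condition also on $\zeta_{\mathcal K_*}$. The Harris inequality gives $\mathbb E[fg]\ge(2/q)f_1g_1$, where $f_1$ and $g_1$ are the conditional means at $\zeta_{\mathcal K_*}=1$.

Write $D_A=|\mathcal K_*\cap A|\,\zeta_{\mathcal K_*}+R$. The variable $R$ is symmetric, and $\mathbb ER^2\le Cs_0^2$. Hence

$$f_1\ge\tfrac12\,\mathbb E\Big[\tanh\frac{R+cs_0}{s}-\tanh\frac{R-cs_0}{s}\Big]\ge c',$$

because $|R|\le C's_0$ with probability at least $\frac12$. The same bound holds for $g_1$.

Averaging over the edges, $\mathbb E[fg]\ge c$ on genuine pairs. On spliced pairs $\mathbb E[fg]=0$ by symmetry. Thus $P\ge\frac12+\frac c4$. ∎

## Appendix D: A V-shaped curve without criticality

We prove Proposition 4. The pixel average is a sufficient statistic. It is Gaussian with mean $E^2$ and standard deviation $1/L$. Let $e(t)=1-P(t)$ be the optimal error at threshold $E_m=t$, and let $\Phi$ be the normal distribution function.

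A constant answer gives $e(t)\le t$. Comparing the pixel average with $t^2$, and using $|E^2-t^2|\ge t|E-t|$, gives

$$e(t)\le\int_{\mathbb R}\Phi(-Lt|E-t|)\,dE\le\frac1{Lt}.$$

At $t_0=L^{-1/2}$, pair each $E\in[0,t_0)$ with $E+t_0$. The two have opposite labels, and their means differ by at most three standard deviations. Their error probabilities add up to at least $2\Phi(-3/2)>0.13$, so $e(t_0)\ge0.13\,t_0$.

Any maximizer $t$ of $e$ therefore satisfies

$$0.13\,t_0\le e(t)\le\min\{t,\ t_0^2/t\}\le t_0 ,$$

which gives all four bounds. ∎
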